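\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Permutation Complexity and Coupling Measures in General Stationary Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In [Haruna, T. and Nakajima, K., 2013. Entropy 15, 3910--3930], the rates of transfer entropy, momentary information transfer and directed information were shown to equal their permutation analogues for finite-state finite-alphabet hidden Markov models with ergodic internal processes. We prove these equalities for all finite-alphabet stationary processes, with no Markov, mixing or ergodicity assumption. We also prove them for real-valued stationary processes, without quantization, under one condition: the present value of the target shares a finite amount of information with its own past and the path of the source. This covers nondegenerate Gaussian autoregressions and all finite-variance signals observed in Gaussian noise. The condition cannot be dropped: for a certain i.i.d.\ pair, the transfer entropy is zero while the symbolic transfer entropy tends to an explicit positive constant. For the excess entropy, we show that the mutual information form of the equality holds for all ergodic processes. The block entropy form holds as an upper limit for all ergodic finite-alphabet processes, but the limit need not exist.
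\end{abstract}

{\bf Keywords:} Permutation Entropy; Information Storage; Excess Entropy; Transfer Entropy; Directed Information

\section{Introduction}
Since the work of Bandt and Pompe \cite{BP}, it has become common to analyze a time series through the orderings of its values \cite{AmigoBook}. Coupling between time series is often measured in this way. The symbolic transfer entropy (STE) \cite{SL} and the transfer entropy on rank vectors (TERV) \cite{Kug} both serve as substitutes for the transfer entropy \cite{Schreiber}. A basic question is whether they converge to it as the permutations become long.

The corresponding question for the entropy rate has been studied along two lines. In the first, permutations are formed directly from real values. The permutation entropy then equals the Kolmogorov--Sinai entropy for piecewise monotone interval maps \cite{BKP}, and for maps with countably many monotone pieces under an entropy condition \cite{GK}. Maga and Szepessy \cite{MS} recently showed that it does not even exist for a generic continuous Lebesgue measure-preserving map. In the second line, the alphabet is finite, or is made finite by quantization. The permutation entropy rate then always equals the entropy rate \cite{AKK,Amigo2012,HN2011}.

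The known equalities for coupling measures belong to the second line. Haruna and Nakajima proved that the rate of TERV is the transfer entropy rate for finite-alphabet ergodic Markov processes, and asked how far this assumption can be weakened \cite{HNte}. In \cite{HNhmm} they treated the excess entropy, STE, TERV, momentary information transfer and directed information for finite-state finite-alphabet hidden Markov models (HMMs) with ergodic internal processes. For general ergodic finite-alphabet processes, they recovered the excess entropy and the transfer entropy rate after changing the definitions, either by a second limit over HMM approximations or by recording ties in addition to permutations \cite{HNst}. Partially ordered alphabets were studied in \cite{Haruna2019}. To our knowledge, the equality for STE and TERV themselves has remained open for general finite-alphabet processes, and also for Gaussian autoregressions.

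The aim of this paper is to settle both cases by one theorem. Let $\bf X$ be a real-valued target and $\bf W$ a vector-valued source, jointly stationary. We assume only that
\begin{equation}
I(X_0;X_{<0},{\bf W})<\infty, \tag{C}
\end{equation}
where $\bf W$ stands for the whole path of the source. This is automatic when $\bf X$ has a finite alphabet. Under (C), the rates of transfer entropy, momentary information transfer and directed information into $\bf X$ equal their permutation analogues.

The method of \cite{HNhmm} bounds the difference between the entropies of words and of permutations of length $L$, and shows that it tends to zero. For continuous values this difference is infinite, and we shall see that it can be unbounded even for a mixing binary process. We therefore work with increments of mutual information. A general lower bound, applied in both directions of coupling, gives convergence of their Ces\`aro means. An estimate showing that slightly longer permutations carry little additional information then gives convergence of the increments themselves.

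Section 2 proves the lower bound. Section 3 proves the estimate on longer permutations. Section 4 gives the main theorem, its consequences for the individual measures, and two counterexamples. Section 5 discusses Granger causality graphs and the limits of the results.

\section{Words, permutations and ranks}
All processes are stationary and indexed by $\mathbb Z$, which is no restriction on their laws. They are realized on sequence space with the shift, and $\mathcal I$ denotes the invariant $\sigma$-field. We identify $\sigma$-fields modulo null sets. Logarithms have base $2$, and $\eta$ is the binary entropy function.

A real-valued process $\bf X$ defines a random total order on times:
\[
s\prec t \iff X_s<X_t,\ \text{ or }\ X_s=X_t \text{ and } s<t .
\]
The \textit{permutation type} $X^*_{s:t}$ of the word $X_{s:t}=(X_s,\dots,X_t)$ is the restriction of $\prec$ to $\{s,\dots,t\}$. This is the convention of \cite{HNhmm}, including the treatment of ties. As there, we write $H^*(X_{s:t})=H(X^*_{s:t})$. For a vector-valued process ${\bf W}=({\bf W}^1,\dots,{\bf W}^m)$ and a vector of \textit{offsets} $a\in\mathbb Z^m$, put
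\[
W_{s:t+a}=(W^k_{s:t+a_k})_{k\le m},\qquad W_{\le t+a}=(W^k_{\le t+a_k})_{k\le m}.
\]
Other expressions with offsets are read componentwise in the same way. The tuple of the $m$ permutation types is denoted by $W^*_{s:t+a}$.

We use mutual information for general random elements \cite{Pinsker,Gray}, with the chain rule, the data processing inequality and the following standard facts.
\begin{itemize}
\item[(I1)] $I(A;B)$ is the relative entropy $D(P_{AB}\|P_A\times P_B)$. If it is finite, then $P_{AB}\ll P_A\times P_B$.
\item[(I2)] $I(A;B|C)$ is the supremum of $H(\xi|C)-H(\xi|B,C)$ over finite-valued functions $\xi$ of $A$. It depends only on $\sigma(A,C)$, $\sigma(B,C)$ and $\sigma(C)$.
\item[(I3)] If $\sigma(A_n)\uparrow\sigma(A)$ and $\sigma(B_n)\uparrow\sigma(B)$, then $I(A_n;B_n|C)\uparrow I(A;B|C)$, and $H(\xi|B_n)\downarrow H(\xi|B)$ for finite-valued $\xi$.
\end{itemize}

Let $F$ be the conditional distribution function of $X_0$ given $\mathcal I$, and call $R^X_t=F(X_t)$ the \textit{rank} of $X_t$. The next lemma collects essentially known facts. The recovery of ranks from permutations is used in the ergodic case in \cite{AKK,AKM}.

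\begin{Lem}\label{ranks}
\begin{itemize}
\item[(i)] Almost surely, $R^X_t=\lim_{n}\frac1n\#\{1\le j\le n: t-j\prec t\}$.
\item[(ii)] $X_t$ is a function of $(R^X_t,F)$, and $\sigma(X^*_{t-L:t})\uparrow\sigma(R^X_{\le t})$ as $L\to\infty$.
\item[(iii)] Let $\bf Z$ be a process obtained by shifting a random vector $Z_0$. If $\xi$ is a finite-valued function of $\bf Z$ and $\Theta$ is $\mathcal I$-measurable, then $H(\xi|Z_{\le0},\Theta)=H(\xi|Z_{\le0})$.
\end{itemize}
\end{Lem}
{\it Proof.}
(i) The empirical distribution functions of a stationary sequence converge uniformly to $F$ almost surely \cite{Tucker}. Evaluate that of $X_{t-n:t-1}$ at $X_t$.

(ii) Given $\mathcal I$, the variable $X_t$ has distribution function $F$. Hence $X_t=\inf\{x:F(x)\ge R^X_t\}$ almost surely. Thus $X_s\le X_t$ if and only if $R^X_s\le R^X_t$, so ranks determine permutation types. The converse follows from (i).

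(iii) Let $\varphi$ be bounded and invariant. Then $\psi=\E[\varphi|{\bf Z}]$ is invariant. Approximate $\psi$ in $L^1$ by a function of $Z_{-n:n}$, and shift this function $n$ steps into the past. The error is unchanged, so $\psi$ is a function of $Z_{\le0}$. Therefore $\mathcal I$ and $\bf Z$ are conditionally independent given $Z_{\le0}$.
\hfill $\Box$ \\

The following lower bound needs nothing but stationarity.

\begin{Lem}\label{lower}
Let $\bf V$ and $\bf W$ be jointly stationary vector-valued processes. For all offsets $a,b$ and all $\tau\ge1$,
\[
\liminf_{L\to\infty} I(V^*_{1+\tau:L+\tau+b};W^*_{1:L+a}|V^*_{1:L+b})\ge I(V_{1+b:\tau+b};W_{\le a}|V_{\le b}).
\]
\end{Lem}
{\it Proof.}
Shift time by $-L$, so that the three permutation types become
\[
A_L=V^*_{1+\tau-L:\tau+b},\qquad B_L=W^*_{1-L:a},\qquad C_L=V^*_{1-L:b}.
\]
Let $\xi$ be obtained by quantizing each coordinate of $R^V_{1+b:\tau+b}$ at finitely many cut points, none of which is an atom of that coordinate. By Lemma \ref{ranks} (i), some function of $A_L$ equals $\xi$ with probability tending to $1$. Fano's inequality gives $H(\xi|A_L)\to0$. Moreover,
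\[
I(A_L;B_L|C_L)\ge H(\xi|C_L)-H(\xi|B_L,C_L)-H(\xi|A_L).
\]
By Lemma \ref{ranks} (ii) and (I3), the right-hand side tends to $I(\xi;R^W_{\le a}|R^V_{\le b})$. Refining $\xi$, we obtain
\[
\liminf_L I(A_L;B_L|C_L)\ge I(R^V_{1+b:\tau+b};R^W_{\le a}|R^V_{\le b}).
\]

Let $\Theta$ be the tuple of the functions $F$ of all components of $\bf V$ and $\bf W$. Apply Lemma \ref{ranks} (iii) to $Z_t=R^V_{t+b}$ and to $Z_t=(R^V_{t+b},R^W_{t+a})$. By (I2), the last mutual information is unchanged if we also condition on $\Theta$. The same holds with values in place of ranks. Given $\Theta$, values and ranks determine each other, so the two quantities are equal.
\hfill $\Box$ \\

\section{A result on processes with finite information storage}
Throughout this section, $\bf X$ is a real-valued stationary process whose \textit{information storage} \cite{Lizier}
\[
J=I(X_0;X_{<0})
\]
is finite. The law $\nu$ of $X_0$ may have both atoms and a continuous part. Put
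\[
\pi_L=X^*_{-L:-1},\qquad \rho_L=\#\{-L\le s<0:s\prec0\}.
\]
The pair $(\pi_L,\rho_L)$ is equivalent to $X^*_{-L:0}$, so it determines $(\pi_N,\rho_N)$ for $N\le L$. We call an array $e(N,L)$ \textit{negligible} if
\[
\lim_{\epsilon\downarrow0}\ \limsup_{N\to\infty}\ \max_{N\le L\le(1+\epsilon)N}|e(N,L)|=0 .
\]
Our goal is to show that $I(\rho_N;\pi_L|\pi_N)$ is negligible. We always take $\epsilon\le1$, so that $L\le2N$.

\begin{Lem}\label{gap}
$H(\rho_L|\rho_N,\pi_L)$ is negligible.
\end{Lem}
{\it Proof.}
Call the times in $[-N,-1]$ \textit{recent} and those in $[-L,-N-1]$ \textit{old}. The recent times cut the order $\prec$ into $N+1$ gaps. Among the old times in the gap containing $0$, let $K^-$ be the number below $0$ and $K^+$ the number above $0$, in the order $\prec$. The pair $(\rho_N,\pi_L)$ determines this gap and $K^-+K^+$. Together with $K^-$, it determines $\rho_L$. Hence
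\[
H(\rho_L|\rho_N,\pi_L)\le H(B)+H(K),\qquad B=1_{\{K^->K^+\}},\quad K=\min(K^-,K^+).
\]
Both $B$ and $K$ vanish outside an event of probability $p=\Pr\{K^-\ge1\}$.

\textit{Step 1: reduction to $p$.}
Fix $k\ge1$. Mark a time $t\in[1,N]$ if the event $\{K\ge k\}$ holds with $t$ in the role of $0$. If $s<t$ are marked, then $s$ is recent for $t$. So at least $k$ times of $[1-L,N]$ lie between $s$ and $t$ in the order $\prec$. At least $k$ such times also lie below the $\prec$-least marked time. Since $[1-L,N]$ has at most $3N$ elements, at most $3N/k$ times are marked. By stationarity, $\Pr\{K\ge k\}\le3/k$.

Compare the law of $K$ given $K\ge1$ with the distribution $1/(k(k+1))$. For $p\le1/2$ this gives
\[
H(B)+H(K)\le2\eta(p)+2\E\log(1+K)\le2\eta(p)+2\sum_{k\ge1}\min\Big(p,\frac3k\Big)\log\Big(1+\frac1k\Big).
\]
The bound depends only on $p$ and tends to $0$ with $p$. It remains to show that $p$ is negligible.

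\textit{Step 2: passage to a uniform marginal.}
Let $\theta_t$ be i.i.d.\ uniform on $(0,1)$ and independent of $\bf X$, and put
\[
U_t=\nu((-\infty,X_t))+\theta_t\,\nu(\{X_t\}).
\]
Then $\bf U$ is stationary, $U_t$ is uniform on $[0,1]$, and $X_t$ is almost surely a fixed nondecreasing function of $U_t$. By data processing, $I(U_0;U_{<0})\le J$. By (I1), $U_0$ has a conditional density $f$ given $U_{<0}$. We extend this random function by zero to $\mathbb R$.

Suppose $K^-\ge1$. Then there is an old $s\prec0$ such that no recent $r$ satisfies $s\prec r\prec0$.

If $X_s=X_0$, then the value $X_0$ has occurred in the past, but not in the last $N$ steps. These events decrease to the empty set as $N\to\infty$.

If $X_s<X_0$, then $U_s<U_0$, and no recent $U_r$ lies in $(U_s,U_0)$. Indeed, such an $r$ would satisfy $X_s\le X_r\le X_0$ and $s<r<0$, and hence $s\prec r\prec0$. Fix $C>0$ and put $\delta=C/N$. One of the following events must then occur:
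\begin{align*}
E_1&=\{\text{no recent }U_r\text{ lies in }(U_0-2\delta,U_0)\},\\
E_2&=\{\text{some old }U_s\text{ lies in }(U_0-2\delta,U_0)\}.
\end{align*}

\textit{Step 3: the two events.}
Let $A$ be the set of real numbers at distance at least $\delta$ from every recent $U_r$. The times $t\in[1,N]$ at which the shifted event $\{U_0\in A\}$ holds have $\delta$-separated values $U_t\in[0,1]$. There are at most $1+1/\delta$ of them, so $\Pr\{U_0\in A\}\le1/N+1/C$. Since $E_1=\{U_0-\delta\in A\}$ and $A$ is a function of $U_{<0}$,
\[
\Pr(E_1)=\E\int_Af(v+\delta)\,dv\le\frac1N+\frac1C+\E\int|f(v+\delta)-f(v)|\,dv .
\]
The last term tends to $0$ as $N\to\infty$, by continuity of translation in $L^1$ and bounded convergence.

The event $E_2$ requires $U_0$ to lie in a set that is determined by $U_{<0}$ and has Lebesgue measure at most $2\delta(L-N)\le2C\epsilon$. So for every $\lambda>0$,
\[
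\Pr(E_2)\le2C\epsilon\lambda+\E\int f1_{\{f>\lambda\}}\,dv .
\]
Let $N\to\infty$, then $\epsilon\to0$, and finally $C,\lambda\to\infty$. This shows that $p$ is negligible.
\hfill $\Box$ \\

We next find the growth of $H^*(X_{1:L})$ up to $o(L)$. To account for ties, put
\[
n_L=1+\#\{-L\le s<0:X_s=X_0\},\qquad c_L=\log(L+1)-\E\log n_L\qquad(L\ge0).
\]

\begin{Lem}\label{growth}
\begin{itemize}
\item[(i)] $c_L-c_N$ is negligible.
\item[(ii)] $\frac1L\big(H^*(X_{1:L})-\sum_{j=0}^{L-1}c_j\big)$ converges to a finite limit $u$. If $\bf X$ is ergodic, then $u=-J$.
\end{itemize}
\end{Lem}
{\it Proof.}
By (I1), the law of $(X_s,X_t)$ is absolutely continuous with respect to $\nu\times\nu$ for $s\ne t$. Hence, almost surely, ties occur only at atoms of $\nu$.

(i) Since $n_L$ is nondecreasing, it suffices to bound $\E\log(n_L/n_N)$ for $L=\lfloor(1+\epsilon)N\rfloor$. If $X_0$ is not an atom, then $n_L=n_N=1$. If $X_0$ is an atom $x$, then $n_L/L\to\Pr\{X_0=x|\mathcal I\}$, which is almost surely positive on $\{X_0=x\}$. In both cases $n_L/n_N$ converges almost surely to a limit at most $1+\epsilon$.

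Suppose a value occurs $q$ times in $[1-L,N]$. At its $j$th occurrence within $[1,N]$, the shifted ratio $n_L/n_N$ is at most $q/j$. So the ratio is at least $\lambda$ at no more than $q/\lambda$ of these occurrences. Summing over values and using stationarity gives $\Pr\{n_L/n_N\ge\lambda\}\le3/\lambda$. Thus $\log(n_L/n_N)$ is uniformly integrable, and $\limsup_N\E\log(n_L/n_N)\le\log(1+\epsilon)$.

(ii) Let $\Gamma=(q_1,q_2,\dots)$ list the multiplicities of the distinct values in $X_{1:L}$, from the smallest value to the largest. The word has $M=L!/\prod_jq_j!$ distinct rearrangements. Building the word one letter at a time shows that $\E\log M=\sum_{j=0}^{L-1}c_j$.

We first note that $H(\Gamma)=o(L)$. In the sorted word, mark the first and last position of each constant block of length at least $2$. The marks determine $\Gamma$. Their expected number is at most $2\sum_x\min(1,L\nu(\{x\}))=o(L)$, where the sum runs over atoms. By subadditivity and concavity, their entropy is at most $L\eta(o(1))$.

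Partition $\mathbb R$ into finitely many intervals, and let $\xi_t$ be the index of the interval containing $X_t$. Let $\kappa=(\kappa_i)$ be the vector of letter counts of $\xi_{1:L}$, so that $H(\kappa)=O(\log L)$. Put
\[
M'=L!\Big/\prod_i\kappa_i!,\qquad g_L=H(\xi_{1:L})-\E\log M',\qquad J_\xi=I(\xi_0;\xi_{<0}).
\]
By the ergodic theorem, Stirling's formula and bounded convergence, $g_L/L$ has a finite limit $g_\xi$. In the ergodic case $\E\log M'/L\to H(\xi_0)$, so $g_\xi=-J_\xi$.

Given $\xi_{1:L}$ and $\Gamma$, we know which constant blocks lie in each interval. The permutation type is then fixed by distributing the $\kappa_i$ times of the $i$th interval among its blocks, for every $i$. There are $M/M'$ ways to do so. Therefore
\begin{equation}\label{up}
H^*(X_{1:L})\le\E\log M+g_L+o(L).
\end{equation}

For the reverse bound, let $P$ be the law of $X_{1:L}$, let $Q=\nu^{\otimes L}$, and let $O$ be the sorted word. Under $Q$ and given $O$, the word is uniform on its $M$ rearrangements. Given $O$, the word and its permutation type determine each other. Also $D(P\|Q)=\sum_{t\le L}I(X_t;X_{1:t-1})=LJ+o(L)$. The chain rule for relative entropy, applied to $X_{1:L}$ and likewise to $\xi_{1:L}$, gives
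\begin{align*}
LJ+o(L)&=D(P_O\|Q_O)+\E\log M-H(X^*_{1:L}|O),\\
LJ_\xi+o(L)&=D(P_\kappa\|Q_\kappa)+\E\log M'-H(\xi_{1:L}|\kappa).
\end{align*}
Since $\kappa$ is a function of $O$, we have $D(P_O\|Q_O)\ge D(P_\kappa\|Q_\kappa)$. Subtracting,
\begin{equation}\label{down}
H^*(X_{1:L})\ge H(X^*_{1:L}|O)\ge\E\log M+g_L-L(J-J_\xi)-o(L).
\end{equation}
By (\ref{up}) and (\ref{down}), all limit points of the sequence in (ii) lie in $[g_\xi-(J-J_\xi),g_\xi]$. By (I3), $J_\xi\uparrow J$ along refining partitions that generate the Borel sets. Both assertions follow.
\hfill $\Box$ \\

\begin{Thm}\label{single}
Let $\bf X$ be a real-valued stationary process with $J<\infty$. Then
\begin{itemize}
\item[(i)] $H^*(X_{1:L+1})-H^*(X_{1:L})-c_L\to u$;
\item[(ii)] $I(\rho_N;\pi_L|\pi_N)$ is negligible.
\end{itemize}
\end{Thm}
{\it Proof.}
The sequence in (i) is $u_L=H(\rho_L|\pi_L)-c_L$. For $N\le L$ we have $H(\rho_L|\pi_L)=H(\rho_N|\pi_L)+H(\rho_L|\rho_N,\pi_L)$. Hence
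\begin{equation}\label{ident}
u_L=u_N-I(\rho_N;\pi_L|\pi_N)+e(N,L),
\end{equation}
where $e(N,L)=H(\rho_L|\rho_N,\pi_L)-(c_L-c_N)$ is negligible by Lemmas \ref{gap} and \ref{growth} (i). In particular, $u_L\le u_N+e(N,L)$.

We now use the classical Tauberian argument for slowly decreasing sequences \cite{Hardy}. By Lemma \ref{growth} (ii), the Ces\`aro means of $u_L$ tend to $u$. For fixed $\epsilon$, so do its averages over $[N,(1+\epsilon)N]$ and over $[L/(1+\epsilon),L]$. Average the inequality over $L$ in the first interval and let $N\to\infty$, then $\epsilon\to0$. This gives $\liminf u_N\ge u$. Averaging over $N$ in the second interval gives $\limsup u_L\le u$. This proves (i). Then $u_N-u_L$ is negligible, and (ii) follows from (\ref{ident}).
\hfill $\Box$ \\

For an ergodic process without atoms, (i) reads
\[
\log(L+1)-\big(H^*(X_{1:L+1})-H^*(X_{1:L})\big)\to I(X_0;X_{<0}).
\]
So the information storage can itself be computed from permutations.

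\section{Permutation complexity and coupling measures}
We first prove one theorem from which all our equalities for coupling measures follow. We then take up the measures of \cite{HNhmm} in turn.

\subsection{Fundamental theorem}
Let $\bf X$ be real-valued, let $\bf W$ be $\mathbb R^m$-valued, and suppose they are jointly stationary. Condition (C) holds for $({\bf X},{\bf W})$ in each of the following cases.
\begin{itemize}
\item[(a)] $X_0$ is discrete with $H(X_0)<\infty$, and $\bf W$ is arbitrary. This includes all finite-alphabet processes.
\item[(b)] $X_t=\tilde X_t+\zeta_t$, where $\tilde X_0$ has finite variance and the $\zeta_t$ are nondegenerate i.i.d.\ Gaussian variables independent of the stationary pair $(\tilde{\bf X},{\bf W})$. Indeed,
\[
I(X_0;X_{<0},{\bf W})\le I(X_0;\tilde X_0)\le\tfrac12\log\big(1+{\rm Var}\,\tilde X_0/{\rm Var}\,\zeta_0\big).
\]
\item[(c)] $({\bf X},{\bf W})$ is Gaussian, and its spectral density matrix is bounded below by a positive multiple of the identity. A small white noise can then be split off from $\bf X$, so the law is of type (b). This includes every stable Gaussian vector autoregression with nonsingular innovation covariance.
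\end{itemize}

\begin{Thm}\label{main}
Assume {\rm(C)}. For every $\tau\ge1$ and $a\in\mathbb Z^m$, the three sequences
\begin{gather*}
I(X_{L+1:L+\tau};W_{1:L+a}|X_{1:L}),\\
I(X^*_{1:L+\tau};W^*_{1:L+a}|X^*_{1:L}),\qquad
I(X^*_{1+\tau:L+\tau};W^*_{1:L+a}|X^*_{1:L})
\end{gather*}
converge to the same finite limit $I(X_{1:\tau};W_{\le a}|X_{\le0})$. Moreover,
\[
\lim_{L\to\infty}\frac1LI(X^*_{1:L};W^*_{1:L+a})=\lim_{L\to\infty}\frac1LI(X_{1:L};W_{1:L+a})=I(X_1;{\bf W}|X_{\le0}).
\]
\end{Thm}
{\it Proof.}
We begin with $\tau=1$. Put $T=I(X_1;W_{\le a}|X_{\le0})$. The first sequence equals
\[
I(X_1;X_{1-L:0},W_{1-L:a})-I(X_1;X_{1-L:0}).
\]
By (I3) and (C), both terms have finite limits, and the difference tends to $T$. In the same way, $I(X_{L+1};{\bf W}|X_{1:L})$ tends to the finite number $\bar I=I(X_1;{\bf W}|X_{\le0})$.

\textit{Step 1: convergence of Ces\`aro means.}
Let $I^*_L=I(X^*_{1:L};W^*_{1:L+a})$. As in the conservation law for directed information \cite{MM}, the chain rule gives $I^*_{L+1}-I^*_L=T^*_L+S^*_L$, where
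\[
T^*_L=I(X^*_{1:L+1};W^*_{1:L+a}|X^*_{1:L}),\qquad
S^*_L=I(W^*_{1:L+1+a};X^*_{1:L+1}|W^*_{1:L+a}).
\]
The permutation type of a word determines those of its subwords. So Lemma \ref{lower}, applied once in each direction, yields
\begin{equation}\label{liminfs}
\liminf_LT^*_L\ge T,\qquad\liminf_LS^*_L\ge S:=I(W_{1+a};X_{\le1}|W_{\le a}).
\end{equation}
On the other hand, data processing gives
\begin{equation}\label{dp}
I^*_L\le I(X_{1:L};W_{1:L+a})\le\sum_{t=1}^LI(X_t;{\bf W}|X_{1:t-1})=L\bar I+o(L).
\end{equation}
For $n\ge1$, the chain rule and stationarity give
\begin{align*}
I(X_1;W_{\le n+a}|X_{\le0})
&=T+\sum_{j=0}^{n-1}I(X_1;W_{j+1+a}|X_{\le0},W_{\le j+a})\\
&=T+\sum_{j=0}^{n-1}I(X_{1-j};W_{1+a}|X_{\le-j},W_{\le a})\\
&=T+I(X_{2-n:1};W_{1+a}|X_{\le1-n},W_{\le a})\ \le\ T+S.
\end{align*}
Letting $n\to\infty$, we get $\bar I\le T+S$. Together with (\ref{liminfs}) and (\ref{dp}), this shows
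\[
T+S\le\liminf_L\frac{I^*_L}L\le\limsup_L\frac{I^*_L}L\le\bar I\le T+S.
\]
All these quantities are therefore equal and finite. By (\ref{dp}), the last assertion of the theorem follows. Also, the Ces\`aro means of $T^*_L+S^*_L$ tend to $T+S$. By (\ref{liminfs}), those of $T^*_L$ tend to $T$.

\textit{Step 2: convergence of $T^*_L$.}
Condition (C) implies $J<\infty$, so Section 3 applies. After a time shift, $T^*_L=I(\rho_L;B_L|\pi_L)$ with $B_L=W^*_{-L:a-1}$. For $N\le L$, the variable $\rho_N$ is a function of $(\rho_L,\pi_L)$, and $B_N$ is a function of $B_L$. Thus
\begin{align*}
T^*_L\ge I(\rho_N;B_N|\pi_L)&=I(\rho_N;B_N,\pi_L|\pi_N)-I(\rho_N;\pi_L|\pi_N)\\
&\ge T^*_N-I(\rho_N;\pi_L|\pi_N).
\end{align*}
Average over $N\le L\le(1+\epsilon)N$. By Step 1, the average of $T^*_L$ tends to $T$ as $N\to\infty$. The last term is negligible by Theorem \ref{single} (ii). Hence $\limsup T^*_N\le T$, and (\ref{liminfs}) gives $T^*_N\to T$.

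\textit{Step 3: general $\tau$.}
By the chain rule, the second sequence of the theorem is
\[
\sum_{j=0}^{\tau-1}I(X^*_{1:L+j+1};W^*_{1:L+a}|X^*_{1:L+j}).
\]
The $j$th term is $T^*_{L+j}$ for the offsets $a-j$, so it tends to $I(X_{j+1};W_{\le a}|X_{\le j})$. These limits add up to $I(X_{1:\tau};W_{\le a}|X_{\le0})$. The first sequence is treated in the same way. The third sequence is at most the second by data processing, and Lemma \ref{lower} supplies the matching lower bound.
\hfill $\Box$ \\

\subsection{Excess Entropy}
The \textit{excess entropy} of a stationary process is ${\bf E}({\bf X})=I(X_{\le0};X_{\ge1})\in[0,\infty]$. For a finite alphabet, it is also the nondecreasing limit of $H(X_{1:L})-hL$, where $h$ is the entropy rate \cite{CF}. Since $h$ equals the permutation entropy rate \cite{Amigo2012,HN2011}, the \textit{permutation excess entropy} of \cite{HN2011} is
\[
{\bf E}^*({\bf X})=\lim_{L\to\infty}\big(H^*(X_{1:L})-hL\big),
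\]
provided that the limit exists. For HMMs with ergodic internal processes, both ${\bf E}^*({\bf X})$ and $\lim_LI(X^*_{1:L};X^*_{L+1:2L})$ equal ${\bf E}({\bf X})$ \cite{HNhmm}. Here ergodicity cannot be omitted, as a constant sequence with a random value shows. For general ergodic processes, the two expressions behave differently.

\begin{Pro}\label{excess}
\begin{itemize}
\item[(i)] For every ergodic real-valued process,
\[
\lim_{L\to\infty}I(X^*_{1:L};X^*_{L+1:2L})={\bf E}({\bf X}).
\]
\item[(ii)] For every ergodic finite-alphabet process,
\[
\limsup_{L\to\infty}\big(H^*(X_{1:L})-hL\big)={\bf E}({\bf X}).
\]
In particular, ${\bf E}^*({\bf X})={\bf E}({\bf X})$ whenever ${\bf E}^*({\bf X})$ exists.
\item[(iii)] There is a mixing binary process with ${\bf E}({\bf X})\le3$ and
\[
\liminf_{L\to\infty}\big(H^*(X_{1:L})-hL\big)=-\infty.
\]
\end{itemize}
\end{Pro}
{\it Proof.}
(i) By ergodicity $F$ is deterministic, so Lemma \ref{ranks} (ii) gives $\sigma(X^*_{1-L:0})\uparrow\sigma(X_{\le0})$. In the order defined by the process $(-X_{-t})_t$, the time $s$ lies below $t$ exactly when $-t\prec-s$. Applying the lemma to this process gives $\sigma(X^*_{1:L})\uparrow\sigma(X_{\ge1})$. Now use stationarity and (I3).

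(ii) Put $\Delta_L=H(X_{1:L})-H^*(X_{1:L})=H(X_{1:L}|X^*_{1:L})\ge0$. We must show that $\liminf\Delta_L=0$. We may assume that all $n$ symbols have positive probability. Let $\Lambda_L$ be the set of symbols in $X_{1:L}$. By ergodicity, $H(\Lambda_L)\to0$.

For symbols $x<y$, let $E^{xy}_L$ be the event that both occur in $X_{1:L}$ and every $x$ occurs earlier than every $y$. Let $e_L$ be the probability of the union of these events. Outside the union, the maximal ascending runs in the $\prec$-ordered list of times are exactly the level sets of the word. So $\Lambda_L$ and $X^*_{1:L}$ determine the word; this is the duality of \cite{HN2011}. In every case, $X^*_{1:L}$ and the letter counts determine the word. Hence
\begin{equation}\label{delta}
\Delta_L\le H(\Lambda_L)+\eta(e_L)+n\,e_L\log(L+1).
\end{equation}

Fix $x<y$. Call $t$ a \textit{switch} if $X_t\in\{x,y\}$ and the latest earlier symbol from $\{x,y\}$ differs from $X_t$. Let $s_1<s_2<s_3$ be the first three positive switches, and let $\Omega_0$ be the event that $0$ is a switch. On $E^{xy}_L$ we have $s_1\le L<s_3$. Decomposing according to the last nonpositive switch and using stationarity, we obtain
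\begin{align*}
\sum_{L\ge1}\Pr(E^{xy}_L)\log\Big(1+\frac1L\Big)
&\le\E\log\frac{s_3}{s_1}
=\E\Big[1_{\Omega_0}\sum_{i=0}^{s_1-1}\log\frac{s_3-i}{s_1-i}\Big]\\
&=\E\Big[1_{\Omega_0}\log\binom{s_3}{s_1}\Big]\le\E[1_{\Omega_0}s_3]=3.
\end{align*}
The last equality is Kac's lemma \cite{Kac}: each of the three successive return times to $\Omega_0$ has integral $1$ over $\Omega_0$. Thus $\sum_Le_L/L<\infty$. Since $\sum_L1/(L\log(L+1))$ diverges, $\liminf_Le_L\log(L+1)=0$. The claim follows from (\ref{delta}).

(iii) Put $\ell_k=2^{4^k}$. Consider the following Markov chain on the states $(k,x)$, with $k\ge1$ and $x\in\{1,2\}$. At each step it leaves $(k,x)$ with probability $1/\ell_k$. On leaving $(k,1)$ it moves to $(k,2)$. On leaving $(k,2)$ it moves to $(j,1)$ with probability proportional to $2^{-j}/\ell_j$. The chain is irreducible and aperiodic, with stationary distribution $\mu(k,x)=2^{-k-1}$, so it is mixing. Let $X_t$ be its second coordinate. Past and future outputs are independent given the state at time $0$. Hence ${\bf E}({\bf X})\le H(\mu)=3$.

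Take $L=\ell_k$. Let $\Omega_k$ be the event that the states at times $1,\dots,L$ are $j$ copies of $(k,1)$ followed by $L-j$ copies of $(k,2)$, for some $1\le j<L$. These $L-1$ paths are equally likely, and
\[
\Pr(\Omega_k)=2^{-k-1}(1-1/L)^{L-1}\ge2^{-k-1}/e.
\]
They give distinct words with the same permutation type. Conditioning on the indicator of $\Omega_k$ gives
\[
\Delta_{\ell_k}\ge2^{-k-1}e^{-1}\log(\ell_k-1)\to\infty.
\]
Since $H(X_{1:L})-hL\le3$, the assertion follows.
\hfill $\Box$ \\

\subsection{Transfer Entropy and Momentary Information Transfer}
Let $({\bf X},{\bf Y})$ be a stationary pair of real-valued processes. The \textit{$\tau$-step transfer entropy rate}, the \textit{rate of TERV} and the \textit{rate of STE} are, respectively,
\begin{align*}
t_\tau({\bf Y}\to{\bf X})&=\lim_{L\to\infty}I(X_{L+1:L+\tau};Y_{1:L}|X_{1:L}),\\
t^*_\tau({\bf Y}\to{\bf X})&=\lim_{L\to\infty}I(X^*_{1:L+\tau};Y^*_{1:L}|X^*_{1:L}),\\
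t^{**}_\tau({\bf Y}\to{\bf X})&=\lim_{L\to\infty}I(X^*_{1+\tau:L+\tau};Y^*_{1:L}|X^*_{1:L}).
\end{align*}
The rate of \textit{momentary information transfer} \cite{PR} and its permutation analogue are
\begin{align*}
m_\tau({\bf Y}\to{\bf X})&=\lim_{L\to\infty}I(X_{L+\tau};Y_L|X_{1:L+\tau-1},Y_{1:L-1}),\\
m^*_\tau({\bf Y}\to{\bf X})&=\lim_{L\to\infty}I(X^*_{1:L+\tau};Y^*_{1:L}|X^*_{1:L+\tau-1},Y^*_{1:L-1}).
\end{align*}
For finite alphabets, expanding each mutual information into four entropies gives the definitions of \cite{HNhmm}.

\begin{Pro}\label{te}
Suppose $I(X_0;X_{<0},{\bf Y})<\infty$, as is the case for every finite-alphabet stationary pair. Then all five limits exist for every $\tau\ge1$, and
\[
t_\tau({\bf Y}\to{\bf X})=t^*_\tau({\bf Y}\to{\bf X})=t^{**}_\tau({\bf Y}\to{\bf X}),\qquad
m_\tau({\bf Y}\to{\bf X})=m^*_\tau({\bf Y}\to{\bf X}).
\]
\end{Pro}
{\it Proof.}
The statement on transfer entropy is Theorem \ref{main} with ${\bf W}={\bf Y}$ and $a=0$. The sequence defining $m^*_\tau$ equals
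\[
I(X^*_{1:L+\tau};Y^*_{1:L}|X^*_{1:L+\tau-1})-I(X^*_{1:L+\tau};Y^*_{1:L-1}|X^*_{1:L+\tau-1}),
\]
and the same identity holds without stars. Apply the one-step case of Theorem \ref{main} with the offsets $1-\tau$ and $-\tau$.
\hfill $\Box$ \\

The next example shows that the hypothesis cannot be omitted. It cannot even be weakened to $I(X_0;X_{<0},Y_{<0})<\infty$.

\begin{Pro}\label{spurious}
Let $\bf X$ be i.i.d.\ standard normal and let $Y_t=|X_t|$. Then $t_1({\bf Y}\to{\bf X})=0$, but
\[
t^*_1({\bf Y}\to{\bf X})=t^{**}_1({\bf Y}\to{\bf X})=\sum_{g\ge1}\frac{g}{2^{g+1}}\log\frac g2>0 .
\]
\end{Pro}
{\it Proof.}
The transfer entropy vanishes because $Y_{1:L}$ is a function of $X_{1:L}$. Let $\rho$ indicate which of the $L+1$ gaps determined by $X_1,\dots,X_L$ contains $X_{L+1}$. By exchangeability, $H(\rho|X^*_{1:L})=\log(L+1)$.

Let $\mathcal G$ be generated by $Y^*_{1:L}$ and the signs of $X_1,\dots,X_L$. It determines $X^*_{1:L}$. The points $0,\pm Y_1,\dots,\pm Y_L$ cut the line into $2L+2$ cells. Given $\mathcal G$, the index of the cell containing $X_{L+1}$ is uniform, and each gap is a known union of cells. If $G_L$ is the number of cells in the gap containing $X_{L+1}$, then
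\[
H(\rho|\mathcal G)=\log(2L+2)-\E\log G_L .
\]

Let $X_i$ have the smallest modulus among $X_1,\dots,X_L$. Any other $X_j$ is positive exactly when it exceeds $X_i$. So $\mathcal G$ is generated by $X^*_{1:L}$, $Y^*_{1:L}$ and the sign of $X_i$. Changing this sign moves two cells from one gap to the next. The two conditional laws of $\rho$ therefore have a common part of mass $1-1/(L+1)$. By convexity of mutual information in the conditional law, the sign carries at most $1/(L+1)$ bits about $\rho$ given the two permutation types. Hence
\[
I(X^*_{1:L+1};Y^*_{1:L}|X^*_{1:L})=\E\log(G_L/2)+O(1/L).
\]

On a fixed side of $0$, each cut point is one of the $X_j$ with probability $1/2$, independently of the other cut points on that side and of the cell index of $X_{L+1}$. Consequently $G_L$ has exponential tails, uniformly in $L$. It converges in law to $G=1+G'+G''$, where $G'$ and $G''$ are independent and each takes the value $j\ge0$ with probability $2^{-j-1}$. Thus $\Pr\{G=g\}=g2^{-g-1}$, which gives the formula for $t^*_1$. Since $\E(2/G)=1$ and $G$ is not constant, Jensen's inequality gives $\E\log(G/2)>0$.

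Finally, $X^*_{1:L}$ and $X^*_{2:L+1}$ determine $X^*_{1:L+1}$ unless $X_1$ and $X_{L+1}$ fall into the same gap of $X_{2:L}$. This event is determined by these two permutation types, has probability $2/(L+1)$, and leaves one bit open. So STE and TERV differ by at most $2/(L+1)$.
\hfill $\Box$ \\

\subsection{Directed Information}
Let $({\bf X},{\bf Y},{\bf Z})$ be stationary, where $\bf X$ and $\bf Y$ are real-valued and ${\bf Z}=({\bf Z}^1,\dots,{\bf Z}^k)$ with $k\ge0$. The causal conditional rates of \textit{directed information}, \textit{transfer entropy} and \textit{instantaneous information exchange} \cite{Massey,AM} are, respectively,
\begin{align*}
I_\infty({\bf Y}\to{\bf X}\|{\bf Z})&=\lim_{L\to\infty}\frac1L\sum_{i=1}^LI(X_{1:i};Y_{1:i}|X_{1:i-1},Z_{1:i}),\\
I_\infty(D{\bf Y}\to{\bf X}\|{\bf Z})&=\lim_{L\to\infty}\frac1L\sum_{i=1}^LI(X_{1:i};Y_{1:i-1}|X_{1:i-1},Z_{1:i}),\\
I_\infty({\bf Y}\to{\bf X}\|D{\bf Y},{\bf Z})&=\lim_{L\to\infty}\frac1L\sum_{i=1}^LI(X_{1:i};Y_{1:i}|X_{1:i-1},Y_{1:i-1},Z_{1:i}).
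\end{align*}
Here $D$ indicates a delay of one step, and $k=0$ gives the unconditional rates. The \textit{symbolic} rates $I^*_\infty$ of \cite{HNhmm} are obtained by replacing every word by its permutation type.

\begin{Pro}\label{di}
Suppose $I(X_0;X_{<0},{\bf Y},{\bf Z})<\infty$. Then each of the three rates exists and equals the corresponding symbolic rate. In all six cases, the $i$th summand itself converges to the rate.
\end{Pro}
{\it Proof.}
Put
\begin{align*}
A_i&=I(X_{1:i};Y_{1:i},Z_{1:i}|X_{1:i-1}),\\
B_i&=I(X_{1:i};Y_{1:i-1},Z_{1:i}|X_{1:i-1}),\\
C_i&=I(X_{1:i};Z_{1:i}|X_{1:i-1}).
\end{align*}
The three summands are $A_i-C_i$, $B_i-C_i$ and $A_i-B_i$, and the same holds with stars. Apply Theorem \ref{main} with ${\bf W}=({\bf Y},{\bf Z})$ or ${\bf W}={\bf Z}$, and with offsets in $\{0,1\}$. Each of $A_i$, $B_i$ and $C_i$ has the same finite limit as its starred version.
\hfill $\Box$ \\

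In particular, the symbolic directed information rate is the sum of the other two symbolic rates. If also $I(Y_0;Y_{<0},{\bf X},{\bf Z})<\infty$, the proposition applies in both directions. The causal conditional mutual information rate, which is $I_\infty({\bf Y}\to{\bf X}\|{\bf Z})+I_\infty(D{\bf X}\to{\bf Y}\|{\bf Z})$, then equals its symbolic version as well.

\section{Discussion}
The equalities for coupling measures in \cite{HNhmm} thus hold for every finite-alphabet stationary process. Neither the HMM approximations nor the modified permutations of \cite{HNst} are needed for them. The permutation excess entropy is different. The process in Proposition \ref{excess} (iii) is the output of an irreducible HMM with countably many states, so the finiteness of the state set in \cite{HNhmm} cannot simply be dropped for that quantity. The same example shows that the general equalities could not have been obtained by proving $H(X_{1:L})-H^*(X_{1:L})\to0$.

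Amblard and Michel \cite{AM} construct the Granger causality graph of a multivariate process from the rates of Section 4.4, with $\bf Z$ consisting of all remaining components. A directed edge corresponds to a positive causal conditional transfer entropy rate, and an undirected edge to a positive instantaneous exchange rate. It was observed in \cite{HNhmm} that the symbolic rates determine this graph for HMMs. By Proposition \ref{di}, they determine it whenever each component satisfies (C) with the other components as its source. This includes nondegenerate Gaussian vector autoregressions, the classical setting of Granger causality.

Without (C), Lemma \ref{lower} still shows that STE and TERV cannot fall below $I(X_{1:\tau};Y_{\le0}|X_{\le0})$ in the limit. They can exceed it, as in Proposition \ref{spurious}. There the ordering of the source carries information on the distances between past values of the target, and this helps to predict where the next value falls among them. By case (b) of Section 4.1, independent Gaussian noise of any positive variance on a finite-variance target restores the equality for the observed pair.

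Two questions remain open. Condition (C) is sufficient but not necessary, since all coupling measures vanish for independent processes. It excludes noise-free deterministic targets with continuous values, and the results of \cite{MS} suggest that these require regularity assumptions on the map. Also, our proofs give no rate of convergence in $L$. Such rates, under quantitative assumptions, would be needed to assess the short permutations used with real data.

\end{document}
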